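\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Exact Polynomial Factors for Backtracking Recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The worst case size of a backtracking search is often described by a recurrence in $d$ variables that takes the maximum of several sums. Eppstein showed that along a ray its solution lies between $\Omega(c^n n^{(1-d)/2})$ and $O(c^n)$, where $c$ is the value of a quasiconvex program, and asked for the correct polynomial factor. We prove that, for every such recurrence and every ray outside an algebraic hypersurface, the solution is $\Theta(c^n n^{(|B|-d)/2})$, where $B$ is a basis of the program. The lower bound needs no exceptional set. We also give conditions for the upper bound that can be checked for a given ray, and show that the formula can fail on the exceptional rays.
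\end{abstract}

\section{Introduction}

A backtracking algorithm is usually analyzed by recording how each of its branching rules changes a few parameters of the instance. The result is a recurrence with one sum per rule, combined by a maximum. For example, an algorithm for listing small maximal independent sets leads to
\begin{equation}\label{eq:mis}
T(n,k)=\max\left\{
\begin{array}{l}
T(n-1,k-1)\\
2T(n-2,k-1)\\
3T(n-3,k-1)\\
T(n-1,k)+T(n-4,k-1).
\end{array}\right.
\end{equation}
Eppstein~\cite{Epp} gave a general method for recurrences of this kind, which is now a standard part of measure and conquer analysis~\cite{FGK}. It assigns weights to the $d$ variables and optimizes them by quasiconvex programming. If $F$ is the solution of the recurrence, $t$ is a target vector, and $c$ is the optimal value, his two theorems state that
\[
F(nt)=O(c^n)\qquad\text{and}\qquad F(nt)=\Omega(c^n n^{(1-d)/2}).
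\]
He asked when the factor $n^{(d-1)/2}$ between these bounds can be removed. He noted that his examples were consistent with
\begin{equation}\label{eq:formula}
F(nt)=\Theta\bigl(c^n n^{(|B|-d)/2}\bigr),
\end{equation}
where $B$ is a basis of the program, but considered the evidence too thin for a conjecture. We show that (\ref{eq:formula}) is true for every recurrence and almost every target, and that it is not true for all targets.

We know of no earlier improvement to either of Eppstein's bounds. Kulik and Shachnai~\cite{KS} find the exponential rate of a related class of two-variable recurrences, with a minimum in place of the maximum. For linear recurrences, polynomial factors are well understood. In particular, the exponent in (\ref{eq:formula}) is the one that Pemantle and Wilson~\cite{PW} obtain for the coefficients of a generating function at a point where $|B|$ sheets of poles cross transversally.

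The difficulty comes from the maximum, which turns $F$ into the probability that a \emph{controlled} random walk hits a point. Gurel-Gurevich, Peres, and Zeitouni~\cite{GPZ} showed that a controller can beat the local limit theorem by a power of $n$, and Armstrong and Zeitouni~\cite{AZ} determined this power for uniformly elliptic martingales. When the total conditional variance of each step is fixed, the hitting probability is $O(n^{-1/2})$~\cite{AZ,LPS}. These results concern martingales run for a fixed time. Our walks have several different drifts, their covariances may be singular, and the number of steps of each kind is chosen adaptively. We show that for almost every target the position of the walk nearly determines the covariance still to be accumulated, and that this limits the controller to a constant factor gain.

\section{Formalization and Statement of Results}

We follow the notation of~\cite{Epp}. An instance has two parts:
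\begin{itemize}
\item A recurrence $F(x)=\max_i\sum_j F(x-\delta_{i,j})$ for $x\in\Z^d\setminus\{0\}$, with finitely many \emph{terms} $i$. Each term has a nonempty finite list of \emph{steps} $\delta_{i,j}\in\Z^d$, with repetitions allowed. We set $F(0)=1$, and $F(x)=0$ when $x$ is not a sum of steps. So that the recursion terminates, we require a vector $\ell$ with $\ell\cdot\delta_{i,j}\ge1$ for all steps. We also assume that the steps generate the group $\Z^d$.
\item A \emph{target} $t\in\Z^d$ in the interior of the cone generated by the steps.
\end{itemize}
The group and cone conditions are normalizations. Given any nonzero $t$ in the cone, discard the steps outside the smallest face containing $t$, since they never contribute to $F(nt)$. Then use a basis of the group generated by the other steps as coordinates, and replace $t$ by a multiple lying in that group.

Let $P_i(\theta)=\sum_j e^{-\theta\cdot\delta_{i,j}}$. Writing $\theta=w\ln c$ for Eppstein's weight vector $w$ puts his quasiconvex program in the convex form
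\begin{equation}\label{eq:prog}
\ln c=\min\{\theta\cdot t\mid P_i(\theta)\le1\text{ for all }i\}.
\end{equation}
A feasible $\theta$ has nonnegative product with every step, and $t$ is interior, so the minimum is attained. We fix an optimal $\theta$, and call term $i$ \emph{critical} if $P_i(\theta)=1$. A \emph{basis} is a minimal set of terms whose constraints alone give the same optimal value. We say that a basis is \emph{spanning} if its steps span $\R^d$.

Our results are these:
\begin{itemize}
\item For each recurrence there is a nonzero polynomial $\chi$ such that (\ref{eq:formula}) holds for every target with $\chi(t)\ne0$ and every basis (Theorem~\ref{thm:main}). Thus only an $O(1/N)$ fraction of the targets of length at most $N$ are excluded.
\item The lower bound in (\ref{eq:formula}) holds for every target and every basis (Theorem~\ref{thm:lower}).
\item The upper bound holds whenever the critical terms form a spanning basis (Theorem~\ref{thm:nondeg}). When there are more critical terms, a condition of linear algebra that we call flatness gives an upper bound in terms of their rank (Theorem~\ref{thm:flat}).
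\item Formula (\ref{eq:formula}) fails for recurrence (\ref{eq:mis}) at $t=(7,1)$. At an exceptional target the true exponent need not even be a multiple of $1/2$ (Section~\ref{sec:exc}).
\end{itemize}
Throughout, $C$ denotes a large constant that may change from line to line. It may depend on the recurrence, $t$, and $\theta$, but not on $n$ or $x$. We write $a\asymp b$ for $a/C\le b\le Ca$.

\section{Weights and Random Walks}

As in~\cite{Epp}, put $p_{i,j}=e^{-\theta\cdot\delta_{i,j}}$ and $D_i=\sum_jp_{i,j}\delta_{i,j}=-\nabla P_i(\theta)$. For a critical term the $p_{i,j}$ are probabilities, and we call their mean $D_i$ the \emph{drift} of the term. Let $A$ be the set of critical terms.

\begin{lemma}\label{lem:basis}
If $B$ is a basis, then $B\subseteq A$, the drifts of $B$ are linearly independent, and $t=\sum_{i\in B}b_iD_i$ with all $b_i>0$. If $B$ is spanning, then $\theta$ is the only optimum of the program restricted to $B$.
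\end{lemma}

\begin{proof}
The point $\theta$ is optimal for the restricted program, and large multiples of $\ell$ are strictly feasible. By the Karush--Kuhn--Tucker conditions and Carath\'eodory's theorem, $t=\sum_{i\in B'}b_iD_i$ for a set $B'\subseteq B\cap A$ with independent drifts and $b_i>0$. If $\theta'$ satisfies the constraints in $B'$, convexity gives
\[
0\ge\sum_{i\in B'}b_i\bigl(P_i(\theta')-P_i(\theta)\bigr)\ge-t\cdot(\theta'-\theta).
\]
So $B'$ already gives the optimal value, and $B'=B$. If $B$ is spanning, then $\sum b_iP_i$ is strictly convex, and the second inequality is strict for $\theta'\ne\theta$.\qed
\end{proof}

Eppstein also requires a basis to determine the lexicographically first optimum. By the lemma, the two definitions agree when all bases are spanning, as they will be in Theorem~\ref{thm:main} and in our examples.

Let $u(x)=e^{-\theta\cdot x}F(x)$, so that $F(nt)=c^nu(nt)$. Let $p_i$ be the measure on $\Z^d$ that gives mass $p_{i,j}$ to each step $\delta_{i,j}$. Then $u(0)=1$ and $u(x)=\max_i(p_i*u)(x)$ for $x\neq0$, where $*$ is convolution.

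This is the optimality equation of a one-player game. A token starts at $x$. At each move the player either stops or names a term $i$. The step $\delta_{i,j}$ is then subtracted from the token's position with probability $p_{i,j}$, and with the remaining probability $1-P_i(\theta)$ the token is destroyed. By induction on $\lceil\ell\cdot x\rceil$, $u(x)$ is the largest probability of visiting the origin. This remains true if the player may use the history of the game and independent randomness, and the maximum is attained by a deterministic strategy. It follows that
\[
u\le1,\qquad u(x+y)\ge u(x)u(y),
\]
and that no strategy visits $y$ with probability more than $u(x-y)$. We write $u_A$ for the value of the game in which only critical terms are allowed. It has the same properties.

Let $G_i=\sum_{N\ge0}p_i^{*N}$. For a set $S$ of terms, let $G_S$ be the convolution of the $G_i$ with $i\in S$.

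\begin{lemma}\label{lem:conv}
We have $u_A\le G_A$ and $u\le u_A*G_{\bar A}$, where $\bar A$ is the set of noncritical terms.
\end{lemma}

\begin{proof}
Suppose that $\psi\ge0$, that $\psi(0)\ge1$, and that $\psi\ge p_i*\psi$ for each allowed term $i$. By induction on $\lceil\ell\cdot x\rceil$, $\psi$ is at least the value of the game. The inequality $\psi\ge p_i*\psi$ holds for $\psi=G_i$, and for $\psi=u_A$ when $i\in A$. It is preserved by convolution with a nonnegative function.\qed
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $m\ge0$ and $\omega_n(x)=n^{-m/2}(1+|x-nt|)^{m/2}$. If $u_A\le C\omega_n$ for all large $n$, then $F(nt)=O(c^nn^{-m/2})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:conv}, $u(nt)\le Cn^{-m/2}\sum_yG_{\bar A}(y)(1+|y|)^{m/2}$. The sum is finite, because for noncritical $i$ the measure $p_i^{*N}$ has exponentially small mass and is supported on $|y|\le CN$.\qed
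\end{proof}

For any fixed $\epsilon>0$, we have $\omega_n(x)\ge\epsilon^{m/2}$ when $|x-nt|>\epsilon n$. So to bound a probability by $C\omega_n(x)$, it is enough to bound it by $Cn^{-m/2}$ when $|x-nt|\le\epsilon n$.

We use two classical facts about a sum $W_N$ of $N$ independent random vectors. The first is Hoeffding's inequality: if the summands are uniformly bounded, then $\Pr(|W_N-\E W_N|\ge r)\le C\exp(-r^2/(CN))$. The second is the local limit theorem~\cite{Rva}. Suppose the summands are copies of a vector $X\in\Z^d$ that has finite variance, equals $0$ with positive probability, and takes values generating a group $H$ of rank $r$. Then, uniformly in $x\in H$,
\[
N^{r/2}\Pr(W_N=x)-\varphi\bigl((x-N\E X)/\sqrt N\bigr)\to0,
\]
where $\varphi$ is a positive multiple of a nondegenerate centered Gaussian density on the span of $H$.

\section{Upper Bounds for Nondegenerate Programs}

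When the critical terms are exactly those of a basis, Lemma~\ref{lem:conv} already removes the maximum at no asymptotic cost. The array $G_A$ has generating function $\prod_{i\in A}(1-P_i)^{-1}$, of the type studied in~\cite{PW}. We estimate it directly, to avoid aperiodicity hypotheses.

\begin{theorem}\label{thm:nondeg}
If the critical terms form a spanning basis $B$, then $F(nt)=O(c^nn^{(|B|-d)/2})$.
\end{theorem}

\begin{proof}
A \emph{lazy step} of term $i$ is $0$ with probability $1/2$ and is otherwise drawn from $p_i$. Let $\tilde p_i$ be its law, so that $G_i=\frac12\sum_N\tilde p_i^{*N}$. For a vector $N=(N_i)_{i\in B}$ of nonnegative integers, let $W_N$ be a sum of $N_i$ independent lazy steps of each term $i$. Its mean is $\mu_N=\frac12\sum N_iD_i$. By Lemma~\ref{lem:conv},
\[
u_A(x)\le\sum_N\Pr(W_N=x).
\]
By Lemma~\ref{lem:basis}, $|\mu_N-\mu_{N'}|\asymp|N-N'|$ and $|\mu_N-nt|\asymp|N-2nb|$.

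Let $|x-nt|\le\epsilon n$ for a small constant $\epsilon$. If some $N_i$ lies outside $[nb_i,3nb_i]$, then $|x-\mu_N|\ge(n+|N|)/C$. By Hoeffding's inequality, these $N$ contribute $O(e^{-n/C})$ in total.

For any other $N$, split the steps of each term as evenly as possible between two independent halves. A sum of one lazy step of each term can equal $0$ or any step of $B$, so its values generate a group of rank $d$. By the local limit theorem, each half therefore takes any given value with probability at most $Cn^{-d/2}$. If $W_N=x$, then one half deviates from its mean by at least $|x-\mu_N|/2$. Conditioning on that half gives
\[
\Pr(W_N=x)\le Cn^{-d/2}\exp\bigl(-|x-\mu_N|^2/(Cn)\bigr).
\]
The sum of this bound over $N\in\Z^B$ is $O(n^{(|B|-d)/2})$. Now apply Lemma~\ref{lem:reduce} with $m=d-|B|$.\qed
\end{proof}

\section{Upper Bounds for Flat Programs}

The critical drifts may be linearly dependent for an open set of targets. This happens, for instance, when one rule of an algorithm is a combination of two others. Then $G_A$ can be too large by a power of $n$, and we need a different argument.

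Let $Z$ be the orthogonal complement of the span of the critical drifts. Let $m=\dim Z$, and let $\pi$ be the orthogonal projection onto $Z$. For $i\in A$, the projected step has mean zero and covariance
\[
\Sigma_i=\sum_jp_{i,j}(\pi\delta_{i,j})(\pi\delta_{i,j})^{\top},
\]
which we regard as an operator on $Z$. We call the program \emph{flat} at $\theta$ if for every $v\in Z$ there is a $g\in\R^d$ such that, for all $i\in A$,
\begin{enumerate}
\item $g\cdot D_i=v\cdot\Sigma_iv$, and
\item if $\Sigma_iv=0$, then $g\cdot\delta_{i,j}=0$ for all $j$.
\end{enumerate}
In this section we assume that the program is flat and has a spanning basis, and we use only critical terms. Our goal is $u(nt)=O(n^{-m/2})$, so we may assume $m\ge1$.

Let $\cU$ be the finite family of nonzero subspaces of the form $\bigcap_{i\in S}\ker\Sigma_i$ with $S\subseteq A$; it includes $Z$. Let $\Pi_U$ be the orthogonal projection onto $U$. We say that term $i$ \emph{moves} $U$ if $\Sigma_iU\ne0$. Equivalently, some step of the term is not orthogonal to $U$.

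Apply flatness to the sums and differences of an orthonormal basis of $U\in\cU$, and polarize. This gives a linear map $L_U$ from $\R^d$ to symmetric operators on $U$ such that
\[
L_U(D_i)=\Pi_U\Sigma_i\Pi_U,\qquad L_U(\delta_{i,j})=0\ \text{ if $i$ does not move $U$}.
\]
Let $\beta_U=\tr L_U$. Then $\beta_U(D_i)>0$ whenever $i$ moves $U$. Some term of the spanning basis moves $U$, so $\beta_U(t)>0$. One should think of $\beta_U(x)$ as the variance within $U$ that a token at $x$ has left to spend.

The player may spend this variance much faster in some directions than in others. We therefore need control of badly conditioned covariance matrices. The next lemma is in the spirit of Stewart's bound on scaled projections~\cite{Ste}.

\begin{lemma}\label{lem:matrix}
Let $N_i\ge0$ be real numbers, $Q=I+\sum_iN_i\Sigma_i$, and $\lambda_U=1+\sum_{i\text{ moves }U}N_i$. There are an orthonormal basis $e_1,\dots,e_m$ of $Z$ and subspaces $U_a\in\cU$ with $e_a\in U_a$ such that, with $\lambda_a=\lambda_{U_a}$,
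\[
Q\succeq C^{-1}\sum_a\lambda_ae_ae_a^{\top},\qquad |e_a\cdot Q^{-1}e_{a'}|\le\frac{C}{\max(\lambda_a,\lambda_{a'})}.
\]
In particular $Q^{-1}\preceq C\sum_U\lambda_U^{-1}\Pi_U$. The constants do not depend on the $N_i$.
\end{lemma}

\begin{proof}
Number the terms so that $N_1\ge N_2\ge\dots\ge N_{|A|}$, and put $N_{|A|+1}=0$. The subspaces $Z_l=\bigcap_{i\le l}\ker\Sigma_i$ decrease from $Z_0=Z$ to $Z_{|A|}=0$. Choose the basis so that each $e_a$ lies in $Z_{l-1}\cap Z_l^\perp$ for some $l$, and let $U_a=Z_{l-1}$. Term $l$ moves $U_a$ and no earlier term does, so $\lambda_a\asymp1+N_l$.

We have $\Sigma_1+\dots+\Sigma_l\succeq C^{-1}(I-\Pi_{Z_l})$. Summing these inequalities with weights $N_l-N_{l+1}$ proves the first claim. It follows that $\det Q\ge C^{-1}\prod_a\lambda_a$.

Only terms moving both $U_a$ and $U_{a'}$ contribute to $e_a\cdot\Sigma_ie_{a'}$, so $|e_a\cdot Qe_{a'}|\le C\min(\lambda_a,\lambda_{a'})$. Consider the minor of $Q$ that omits row $a$ and column $a'$. Bounding its entries row by row shows that it is at most $C\det Q/\lambda_a$ in absolute value. Bounding them column by column gives $C\det Q/\lambda_{a'}$. Cramer's rule completes the proof.\qed
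\end{proof}

Fix a starting point $x$ and an optimal deterministic strategy for $u_A$, which stops when the token's product with $\ell$ is no longer positive. Let $x_s$ be the position at time $s$, and $i_s$ the term named then. For $U\in\cU$ and a power of two $R$, let $\tau_{U,R}$ be the first time at which $\beta_U(x_s)\le R$. If the token reaches the origin, this time is no later than its arrival.

We say that the pair $(U,R)$ \emph{fails} if, for some term $i$ moving $U$ and some $l$, the first $l$ steps of term $i$ taken from time $\tau_{U,R}$ onward have a sum at distance more than $(R+l)^{0.55}$ from $lD_i$. Given a power of two $K$, let $\cG$ be the event that the token reaches the origin and no pair with $R\ge K$ fails.

A failure has constant probability, far more than the probability we are trying to bound. The next lemma shows that failures can nevertheless be absorbed into the left side of our estimate.

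\begin{lemma}\label{lem:boot}
For a sufficiently large constant $K$ there is a function $\eta\ge0$ on $\Z^d$, independent of $x$, such that $\sum_y\eta(y)(1+|y|)^{m/2}\le1/2$ and
\[
u_A(x)\le\Pr(\cG)+\sum_y\eta(y)u_A(x-y).
\]
\end{lemma}

\begin{proof}
Fix $(U,R)$ and write $\tau=\tau_{U,R}$. For each term moving $U$, draw in advance an infinite list of independent steps, and use it to supply that term's steps from time $\tau$ onward. This does not change the law of the game. Call the lists \emph{bad} if, for some $i$ and $l$, the first $l$ entries of list $i$ have a sum at distance more than $(R+l)^{0.55}$ from $lD_i$. Failure of $(U,R)$ implies that the lists are bad, and Hoeffding's inequality gives
\[
\Pr(\text{bad})\le C\sum_{l\ge1}\exp\bigl(-(R+l)^{0.1}/C\bigr)\le C\exp(-R^{0.1}/C).
\]
For a vector $N$ of nonnegative integers, let $y_N$ be the total of the first $N_i$ entries of each list $i$.

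Now condition on the lists. Introduce a second token that starts at $x$ and copies every move of the first, except the moves supplied by the lists. Knowing the lists, its player can reconstruct the first token's position, so the second token follows a legal strategy. Hence it visits any point $y$ with conditional probability at most $u_A(x-y)$.

Suppose the first token reaches the origin after using $N_i$ entries of each list. Then the second token is at $y_N$. Moreover $\beta_U(y_N)=\beta_U(x_\tau)\le R$, because $\beta_U$ vanishes on all other steps taken from time $\tau$ onward. So the probability that the origin is reached and $(U,R)$ fails is at most $\sum_y\eta_{U,R}(y)u_A(x-y)$, where
\[
\eta_{U,R}(y)=\sum_N\Pr\bigl(\text{bad},\ \beta_U(y_N)\le R,\ y_N=y\bigr).
\]
Each list entry is bounded and has positive mean under $\beta_U$. Thus there is a constant $C_1$ with $\Pr(\beta_U(y_N)\le R)\le Ce^{-|N|/C}$ for $|N|>C_1R$. Using the bound on $\Pr(\text{bad})$ for the remaining $N$, and $|y_N|\le C|N|$, we obtain
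\[
\sum_y\eta_{U,R}(y)(1+|y|)^{m/2}\le CR^{C}\exp(-R^{0.1}/C).
\]
Let $\eta$ be the sum of the $\eta_{U,R}$ over $U\in\cU$ and powers of two $R\ge K$, and take $K$ large.\qed
\end{proof}

From now on $K$ is fixed. On $\cG$, let $\zeta$ be the time at which the token reaches the origin. For $s\le\zeta$, let $N_i(s)$ count the steps of term $i$ taken at times $s,\dots,\zeta-1$, and write their sum as $N_i(s)D_i+\xi_i(s)$. Thus
\begin{equation}\label{eq:future}
x_s=\sum_i\bigl(N_i(s)D_i+\xi_i(s)\bigr).
\end{equation}
Let $R_U(s)$ be the least power of two $R\ge K$ with $\tau_{U,R}\le s$. For $s<\zeta$, let
\[
\rho_s=\min\{R_U(s)\mid i_s\text{ moves }U\},
\]
with $\rho_s=\infty$ if $\Sigma_{i_s}=0$. Unlike $N_i(s)$ and $\xi_i(s)$, the quantities $R_U(s)$ and $\rho_s$ are known at time $s$.

\begin{lemma}\label{lem:good}
On $\cG$, for all $U\in\cU$ and $s\le\zeta$:
\begin{enumerate}
\item[(a)] $1+\sum_{i\text{ moves }U}N_i(s)\asymp R_U(s)$;
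\item[(b)] $|\xi_i(s)|\le CR_U(s)^{0.55}$ for each $i$ moving $U$.
\end{enumerate}
In addition, $\sum_{s<\zeta}\rho_s^{-1.1}\le C$.
\end{lemma}

\begin{proof}
Let $R=R_U(s)$ and $\tau=\tau_{U,R}$. Let $r$ be the number of steps taken from time $\tau$ onward by terms moving $U$. Since $(U,R)$ does not fail, (\ref{eq:future}) gives
\[
R\ge\beta_U(x_\tau)\ge r/C-C(R+r)^{0.55}.
\]
So $r\le CR$, which is the upper bound in (a). The vector $\xi_i(s)$ is the difference of the deviations of two initial runs of steps starting at time $\tau$, which gives (b).

The lower bound in (a) is trivial if $R=K$. Otherwise $R/2<\beta_U(x_s)\le C\sum_{i\text{ moves }U}N_i(s)$.

Finally, if $\rho_s=R$, then for some $U$ we have $s\ge\tau_{U,R}$ and $i_s$ moves $U$. By the bound on $r$, there are at most $CR$ such times. Sum over the powers of two $R$.\qed
\end{proof}

We may assume $\Pr(\cG)>0$. Let $\Pr^*$ and $\E^*$ denote probability and expectation conditional on $\cG$. Let $\cF_s$ be the history up to time $s$, which determines $i_s$. Define the predicted remaining covariance, before and after the current step is charged, by
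\[
Q_s=I+\sum_i\E^*[N_i(s)\mid\cF_s]\,\Sigma_i,\qquad
Q'_s=Q_s-\Sigma_{i_s}=I+\sum_i\E^*[N_i(s+1)\mid\cF_s]\,\Sigma_i.
\]
Then $Q_\zeta=I$. The revisions $J_s=Q_{s+1}-Q'_s$ are the increments of the $\Pr^*$-martingale $\E^*[\sum_{r<\zeta}\Sigma_{i_r}\mid\cF_s]$. Using the Frobenius norm, put
\[
\nu_s^2=\sum_{U,U'\in\cU}\frac{\|\Pi_UJ_s\Pi_{U'}\|^2}{(R_U(s)R_{U'}(s))^{0.9}}.
\]
Flatness implies that the revisions are small in total.

\begin{lemma}\label{lem:revise}
$\E^*\sum_{s<\zeta}\nu_s^2\le C$.
\end{lemma}

\begin{proof}
Fix $U,U'$ and powers of two $R,R'\ge K$; by symmetry let $R\ge R'$. Every time $s$ with $R_U(s)=R$ and $R_{U'}(s)=R'$ satisfies $s\ge\sigma$, where $\sigma=\max(\tau_{U,R},\tau_{U',R'})$. Let $\Gamma=\sum_iN_i(\sigma)\Sigma_i$ and $\tilde\Gamma=\Gamma-\E^*[\Gamma\mid\cF_\sigma]$. Martingale increments are orthogonal, so
\[
\E^*\sum_{\sigma\le s<\zeta}\|\Pi_UJ_s\Pi_{U'}\|^2=\E^*\|\Pi_U\tilde\Gamma\Pi_{U'}\|^2.
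\]
We bound $\|\Pi_U\tilde\Gamma\Pi_{U'}\|$ in two ways. First, only terms moving $U'$ contribute to it, so it is at most $CR'$ by Lemma~\ref{lem:good}(a).

Second, let $U''\in\cU$ be the intersection of the kernels $\ker\Sigma_i$ over the terms that move neither $U$ nor $U'$. It contains both subspaces, and a term moving it moves at least one of them. Applying $L_{U''}$ to (\ref{eq:future}) gives
\[
\Pi_{U''}\Gamma\Pi_{U''}=L_{U''}(x_\sigma)-\sum_{i\text{ moves }U''}L_{U''}(\xi_i(\sigma)).
\]
The first expression on the right is known at time $\sigma$. The sum has norm at most $CR^{0.55}$ by Lemma~\ref{lem:good}(b). Hence $\|\Pi_U\tilde\Gamma\Pi_{U'}\|\le CR^{0.55}$.

Multiplying the two bounds, the contribution of $(U,U',R,R')$ to the expectation is at most $CR'R^{0.55}(RR')^{-0.9}\le CR^{-0.25}$. This is summable over pairs of powers of two $R\ge R'$.\qed
\end{proof}

We now follow a Gaussian density with covariance $Q_s$ along the walk. Bounding a probability by passing to the conditioned process and applying Jensen's inequality is a familiar entropy argument; see Lehec~\cite{Leh}.

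\begin{lemma}\label{lem:entropy}
$\Pr(\cG)\le C\,(\min_UR_U(0))^{-m/2}$.
\end{lemma}

\begin{proof}
Let $z_s=\pi x_s$ and $\phi(Q,z)=-\frac12\ln\det Q-\frac12z\cdot Q^{-1}z$. For $s<\zeta$, separate the effect of the step from the effect of the revision:
\[
g_s=\phi(Q'_s,z_{s+1})-\phi(Q_s,z_s),\qquad h_s=\phi(Q_{s+1},z_{s+1})-\phi(Q'_s,z_{s+1}).
\]
Since $\phi(Q_\zeta,z_\zeta)=\phi(I,0)=0$, on $\cG$ we have
\begin{equation}\label{eq:tele}
\sum_{s<\zeta}(g_s+h_s)=-\phi(Q_0,z_0).
\end{equation}

\emph{Coordinates.} Fix a history of length $s<\zeta$ that has positive probability under $\Pr^*$. Abbreviate $Q=Q'_s$, $\Sigma=\Sigma_{i_s}$, and $\rho=\rho_s$. The counts $N_i(s+1)$ and $N_i(s)$ differ by at most one. So by Lemma~\ref{lem:good}(a), Lemma~\ref{lem:matrix} applies to both $Q$ and $Q_{s+1}$ with $\lambda_U\asymp R_U(s)$. Use the basis that it provides for $Q$, and denote coordinates by subscripts.

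By (\ref{eq:future}), $z_s=\sum_i\pi\xi_i(s)$ on $\cG$. Only terms moving $U_a$ contribute to coordinate $a$, so $|e_a\cdot z_s|\le C\lambda_a^{0.55}$. Therefore $y=Q^{-1}z_s$ satisfies
\[
|y_a|\le C\sum_{a'}\frac{\lambda_{a'}^{0.55}}{\max(\lambda_a,\lambda_{a'})}\le C\lambda_a^{-0.45}.
\]
Let $\Delta$ be the projection of any step of term $i_s$, and let $q=Q^{-1}\Delta$. If $\Delta_a\ne0$, then $i_s$ moves $U_a$, so $\lambda_a\ge\rho/C$. It follows that
\begin{equation}\label{eq:small}
|q_a|\le\frac{C}{\max(\lambda_a,\rho)}\le C\lambda_a^{-0.45}\rho^{-0.55},\qquad
|y\cdot\Delta|\le C\rho^{-0.45},\qquad \Delta\cdot q\le C\rho^{-1}.
\end{equation}

\emph{The step.} Let $\Delta=z_s-z_{s+1}$. Under the original, unconditioned law and given $\cF_s$, it has mean zero and covariance $\Sigma$. Put $\kappa=\tr(Q^{-1}\Sigma)=\E(\Delta\cdot q)\le C/\rho$. The eigenvalues of $Q^{-1/2}\Sigma Q^{-1/2}$ lie in $[0,\kappa]$, so
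\[
\ln\det(Q+\Sigma)-\ln\det Q\le\kappa,\qquad Q^{-1}-(Q+\Sigma)^{-1}\succeq(1-\kappa)Q^{-1}\Sigma Q^{-1}.
\]
As $y\cdot\Sigma y=\E(y\cdot\Delta)^2\le C\rho^{-0.9}$, we get
\[
g_s\le y\cdot\Delta+\tfrac12(\kappa-\Delta\cdot q)-\tfrac12\E(y\cdot\Delta)^2+C\rho^{-1.9}.
\]
Expand the exponential of the right side to second order, using (\ref{eq:small}). The first two expressions have mean zero, and the third cancels the mean of $\frac12(y\cdot\Delta)^2$. Everything else is $O(\rho^{-1.35})$. Thus for some constant $C_2$,
\[
\E[e^{g_s}\mid\cF_s]\le\exp(C_2\rho_s^{-1.1}).
\]
(If $\rho_s=\infty$, then $g_s=0$.)

Let $\Lambda_s=\exp\sum_{r<\min(s,\zeta)}(g_r-C_2\rho_r^{-1.1})$ as long as the history has positive probability under $\Pr^*$, and let $\Lambda_s=0$ afterwards. This is a nonnegative supermartingale under the original law, with $\Lambda_0=1$. Hence $\Pr(\cG)\,\E^*\Lambda_\zeta\le1$. Jensen's inequality, Lemma~\ref{lem:good}, and (\ref{eq:tele}) give
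\begin{equation}\label{eq:jensen}
\ln\Pr(\cG)\le-\E^*\ln\Lambda_\zeta\le C+\phi(Q_0,z_0)+\E^*\sum_{s<\zeta}h_s.
\end{equation}

\emph{The revision.} Write $J=J_s$, so that $Q_{s+1}=Q+J$. By concavity of $\ln\det$,
\[
\ln\det Q-\ln\det Q_{s+1}\le-\tr(Q_{s+1}^{-1}J)=-\tr(Q^{-1}J)+\tr(Q^{-1}JQ_{s+1}^{-1}J).
\]
Both inverses are $\preceq C\sum_UR_U(s)^{-1}\Pi_U$, so the last trace is at most $C\nu_s^2$. Next, $z\cdot Q^{-1}z$ is convex in $Q$, and $Q^{-1}z_{s+1}=y-q$. Therefore
\[
z_{s+1}\cdot Q^{-1}z_{s+1}-z_{s+1}\cdot Q_{s+1}^{-1}z_{s+1}\le(y-q)\cdot J(y-q).
\]
By the bounds on $y_a$ and $q_a$,
\[
|y\cdot Jq|+|q\cdot Jq|\le C\rho^{-0.55}\sum_{a,a'}\frac{|e_a\cdot Je_{a'}|}{(\lambda_a\lambda_{a'})^{0.45}}\le C\rho^{-0.55}\nu_s\le C(\rho^{-1.1}+\nu_s^2).
\]
Together these show that
\[
h_s\le\tfrac12\,y\cdot Jy-\tfrac12\tr(Q^{-1}J)+C(\rho_s^{-1.1}+\nu_s^2).
\]
The first two expressions have conditional mean zero under $\Pr^*$, because $y$ and $Q$ are known at time $s$. By Lemmas~\ref{lem:good} and~\ref{lem:revise}, $\E^*\sum_{s<\zeta} h_s\le C$.

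Now (\ref{eq:jensen}) gives $\Pr(\cG)\le C(\det Q_0)^{-1/2}$. Lemmas~\ref{lem:matrix} and~\ref{lem:good}(a) give $\det Q_0\ge C^{-1}\min_UR_U(0)^m$.\qed
\end{proof}

\begin{theorem}\label{thm:flat}
Suppose the program has a spanning basis and is flat at $\theta$, and the critical drifts span a space of dimension $d-m$. Then $F(nt)=O(c^nn^{-m/2})$.
\end{theorem}

\begin{proof}
Each $\beta_U(t)$ is positive. So for a small constant $\epsilon$ and $|x-nt|\le\epsilon n$, we have $R_U(0)\ge\beta_U(x)\ge n/C$ for all $U$. By Lemma~\ref{lem:entropy} and the remark after Lemma~\ref{lem:reduce}, $\Pr(\cG)\le C\omega_n(x)$ for every starting point $x$.

Let $\gamma=\sup_xu_A(x)/\omega_n(x)$, which is at most $n^{m/2}$ and so is finite. Since $\omega_n(x-y)\le\omega_n(x)(1+|y|)^{m/2}$, Lemma~\ref{lem:boot} gives $\gamma\le C+\gamma/2$. Hence $\gamma\le2C$, and Lemma~\ref{lem:reduce} applies.\qed
\end{proof}

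\section{Lower Bounds}

Eppstein's lower bound chooses among the terms of a basis at random, so the token diffuses in up to $d-1$ directions. We choose them by feedback instead. This confines the token in $|B|-1$ of those directions and cuts its path into independent pieces.

\begin{lemma}\label{lem:pos}
$u(nt)>0$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Since $t$ is interior, some positive multiple $qt$ is a combination of all the steps with positive integer coefficients. Also $t$ is an integer combination of steps. Writing $nt=\lfloor n/q\rfloor qt+rt$ with $0\le r<q$ shows that $nt$ is a sum of steps for large $n$. The function $F$ is positive on every such sum.\qed
\end{proof}

\begin{lemma}\label{lem:regen}
Let $B$ be a basis. There is a strategy using only the terms in $B$ whose moves fall into consecutive blocks with independent and identically distributed total steps $X_1,X_2,\dots$. These have finite variance, lie in a subspace of dimension $d-|B|+1$, and have mean $\mu t$ for some $\mu>0$.
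\end{lemma}

\begin{proof}
If $|B|=1$, let each move be a block. Otherwise let $V$ be the span of the drifts of $B$. Among the $(|B|-1)\times d$ matrices $Y$ with $Yt=0$, those that map $V$ onto $\R^{|B|-1}$ form a nonempty open set. So we can choose such a $Y$ with integer entries. Then $\ker Y$ has dimension $d-|B|+1$ and meets $V$ in the line $\R t$.

The vectors $YD_i$ for $i\in B$ span $\R^{|B|-1}$, and $\sum b_iYD_i=0$ with all $b_i>0$. Hence there is an $\epsilon>0$ such that each $v$ has a term $i(v)\in B$ with $v\cdot YD_{i(v)}\ge\epsilon|v|$. Consider the Markov chain on $\Z^{|B|-1}$ that moves from $v$ to $v'=v-Y\delta$, where $\delta$ is a random step of term $i(v)$. It satisfies
\[
\E|v'|^2\le|v|^2-2\epsilon|v|+C.
\]
So $\E|v'|\le|v|-\epsilon/2$ outside a finite nonempty set $S$.

We conclude by the usual drift argument~\cite{Fos}. The jumps are bounded, so for small $\gamma>0$ the function $e^{\gamma|v|}$ contracts in expectation by a fixed factor outside $S$. Return times to $S$ therefore have exponential tails. Observed only on $S$, the chain is finite and has a recurrent state $v_0$. The number of visits to $S$ between returns to $v_0$ also has an exponential tail. Thus the return time to $v_0$ has finite variance.

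The player runs this chain from $v_0$, using the token's own steps, and ends a block at each return to $v_0$. The total step $X$ of a block lies in $\ker Y$ and has finite variance. By optional stopping, $\E X$ equals the expected sum of the drifts of the terms named in the block, so it lies in $V$. Therefore $\E X=\mu t$, and $\mu>0$ because $\ell\cdot X\ge1$ and $\ell\cdot t>0$.\qed
\end{proof}

\begin{theorem}\label{thm:lower}
For every target $t$ and every basis $B$, $F(nt)=\Omega(c^nn^{(|B|-d)/2})$.
\end{theorem}

\begin{proof}
Use the strategy of Lemma~\ref{lem:regen}. Let $W_N$ be a sum of $N$ lazy copies of $X_1$, each replaced by $0$ with probability $1/2$. The partial sums of the $X_k$ are distinct, so
\[
u(nt)\ge\sum_N\Pr(X_1+\dots+X_N=nt)=\tfrac12\sum_N\Pr(W_N=nt).
\]
The values of $X_1$ generate a group $H\subseteq\Z^d$ of rank $r\le d-|B|+1$. Its span contains the integer vector $t$, so $qt\in H$ for some positive integer $q$.

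Let $n$ be a large multiple of $q$. By the local limit theorem, $\Pr(W_N=nt)\ge n^{-r/2}/C$ whenever $|N-2n/\mu|\le\sqrt n$. Summing over these $N$ gives
\[
u(nt)\ge n^{(1-r)/2}/C\ge n^{(|B|-d)/2}/C.
\]
For other $n$, Lemma~\ref{lem:pos} lets us fix an $n_0$ in each residue class modulo $q$ with $u(n_0t)>0$. Then use $u(nt)\ge u(n_0t)\,u((n-n_0)t)$.\qed
\end{proof}

\section{Generic Targets}

We now show that almost every target satisfies the hypotheses of Theorem~\ref{thm:flat}. That a generic linear objective selects a smooth piece of a semialgebraic feasible region is a known principle; see Bolte, Daniilidis, and Lewis~\cite{BDL}. We need a version that also keeps track of the individual steps.

We use the following facts~\cite{BCR}. A semialgebraic set is a finite disjoint union of smooth semialgebraic manifolds. Within such a manifold, the boundary of a semialgebraic subset has smaller dimension than the manifold. Semialgebraic maps do not increase dimension. A semialgebraic subset of $\R^d$ of dimension less than $d$ lies in the zero set of a nonzero polynomial.

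\begin{lemma}\label{lem:strata}
The feasible region of (\ref{eq:prog}) can be partitioned into finitely many smooth manifolds $M$, each semialgebraic in the coordinates $e^{-\theta_1},\dots,e^{-\theta_d}$, with two properties. The set of terms with $P_i=1$ is constant on $M$. For each set $S$ of terms, the map $\Phi_S(\theta)=(\theta\cdot\delta_{i,j})_{i\in S,\,j}$ has constant rank on $M$.
\end{lemma}

\begin{proof}
In these coordinates the $P_i$ are rational functions, and $\Phi_S$ has the same rank as a map given by monomials. Partition the region by the set of terms with $P_i=1$, and then into manifolds. On each manifold, the points with given ranks for all the $\Phi_S$ form a semialgebraic set. Keep the relative interiors of these sets, and repeat the construction on the remainder, which has smaller dimension.\qed
\end{proof}

\begin{lemma}\label{lem:generic}
There is a nonzero polynomial $\chi$, depending only on the recurrence, such that the following holds for each target with $\chi(t)\ne0$. Every basis $B$ is spanning, the critical drifts span a space of dimension $|B|$, and the program is flat at its optimum.
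\end{lemma}

\begin{proof}
Regard $D_i=-\nabla P_i$ as a function of $\theta$. For each manifold $M$ of Lemma~\ref{lem:strata} and each set $S$ of terms with $|S|+\dim M<d$, consider the set
\[
\Bigl\{\sum_{i\in S}b_iD_i(\theta)\Bigm|\theta\in M,\ b\in\R^S\Bigr\}.
\]
It is semialgebraic, of dimension less than $d$. Choose $\chi$ to vanish on these finitely many sets, and on all proper subspaces spanned by steps.

Let $\chi(t)\ne0$, let $M$ contain the optimum $\theta$, and let $B$ be a basis. By Lemma~\ref{lem:basis}, $t=\sum_{i\in B}b_iD_i$. In particular $t$ lies in the span of the steps of $B$, so $B$ is spanning. The choice of $\chi$ also forces $\dim M\ge d-|B|$.

Every critical $P_i$ is identically $1$ on $M$, so the tangent space of $M$ at $\theta$ is contained in $Z$. The drifts of $B$ are independent, so $\dim Z\le d-|B|$. Hence the tangent space equals $Z$, and $\dim Z=d-|B|$.

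To prove flatness, let $v\in Z$ and $S=\{i\in A\mid\Sigma_iv=0\}$. All steps of the terms in $S$ are orthogonal to $v$, so $v$ is in the kernel of $\Phi_S$. By the constant rank theorem, there is a smooth curve $\gamma$ in $M$ with $\gamma(0)=\theta$ and $\gamma'(0)=v$ along which $\Phi_S$ is constant. Let $g=\gamma''(0)$. Then $g\cdot\delta_{i,j}=0$ for $i\in S$. For any $i\in A$, differentiating the identity $P_i(\gamma(\cdot))=1$ twice at $0$ gives
\[
\sum_jp_{i,j}\bigl((v\cdot\delta_{i,j})^2-g\cdot\delta_{i,j}\bigr)=0.
\]
This says that $g\cdot D_i=v\cdot\Sigma_iv$.\qed
\end{proof}

\begin{theorem}\label{thm:main}
For every recurrence there is a nonzero polynomial $\chi$ such that, for every target $t$ with $\chi(t)\ne0$ and every basis $B$ of its program,
\[
F(nt)=\Theta\bigl(c^nn^{(|B|-d)/2}\bigr).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:generic}, Theorem~\ref{thm:flat} applies with $m=d-|B|$ and gives the upper bound. Theorem~\ref{thm:lower} gives the lower bound.\qed
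\end{proof}

\section{Exceptional Targets}\label{sec:exc}

Some targets must be excluded from Theorem~\ref{thm:main}, even for the recurrence that opens~\cite{Epp}.

\begin{proposition}
For recurrence (\ref{eq:mis}) and $t=(7,1)$, the only basis has one term and $c=256/27$. However, $T(7n,n)=\Theta(c^n)$, which exceeds (\ref{eq:formula}) by a factor of $\sqrt n$.
\end{proposition}

\begin{proof}
At $\theta=(\ln\frac43,\ln\frac{81}{64})$ the four functions $P_i$ take the values $16/27$, $8/9$, $1$, and $1$. The third term has drift $(3,1)$. The fourth takes the steps $(1,0)$ and $(4,1)$ with probabilities $3/4$ and $1/4$, so its drift is $t/4$. Thus $\theta$ is optimal and $c=256/27$. By Lemma~\ref{lem:basis}, the fourth term alone is the only basis.

Starting from $nt$, name the fourth term $4n$ times. If $j$ of the resulting steps are $(4,1)$, the token is at $(n-j)(3,1)$. With probability tending to $1/2$ we have $j\le n$, and then the third term takes the token to the origin with certainty. So $1/2-o(1)\le u(nt)\le1$.\qed
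\end{proof}

Flatness cannot be dropped from Theorem~\ref{thm:flat} either. This is a direct consequence of the work of Armstrong and Zeitouni. Consider
\[
F(n,k)=\max\left\{
\begin{array}{l}
F(n-1,k-1)+2F(n-1,k)+F(n-1,k+1)\\
2F(n-1,k-1)+2F(n-1,k+1)
\end{array}\right.
\]
with $t=(1,0)$. Here $c=4$, and each term alone is a spanning basis. The two terms have the same drift, but their variances are $1/2$ and $1$, so the program is not flat. The quantity $4^{-n}F(n,0)$ is the largest probability of lying in $[-\frac12,\frac12]$ at time $n$, for a walk from $0$ that may use either step distribution at each time.

Their result~\cite[Theorem 2.7 and the bounds on $\alpha$ in Section 1]{AZ} covers one-dimensional controlled walks with bounded centered steps whose smallest and largest variances have ratio $\lambda\in(0,1)$. It requires that, for each $r$ and all large $N$, the optimal probability at time $N$ be bounded away from zero over starting points $|x|\le r\sqrt{N\log N}$. The first term guarantees this here. The conclusion is that the optimal probability from $0$ is $\Theta(n^{-\alpha})$ for some $\alpha$ with $\lambda/2<\alpha<1/2$. In our example, therefore,
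\[
F(n,0)=\Theta(4^nn^{-\alpha})\quad\text{with}\quad 1/4<\alpha<1/2.
\]

\section{Conclusions and Open Problems}

For every recurrence and almost every target, the quasiconvex program determines the solution to within a constant factor. Its value gives the exponential rate, and the size of its basis gives the power of $n$.

We have not determined the power at every exceptional target. Where neither Theorem~\ref{thm:nondeg} nor Theorem~\ref{thm:flat} applies, our general bounds are $\Omega(c^nn^{(|B|-d)/2})$ and $O(c^n)$. The last example shows that a complete answer must involve exponents of the kind found in~\cite{AZ}, which come from nonlinear eigenvalue problems. Is the correction always a pure power of $n$, or can logarithms occur?

Our constants depend on the target, and it would be useful to have estimates that remain uniform as the target approaches the exceptional set. Finally, for generic targets, does the ratio of $F(nt)$ to $c^nn^{(|B|-d)/2}$ converge along suitable arithmetic progressions, and can the limits be computed?

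\end{document}
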